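\documentclass[11pt]{article}

\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat*{\paragraph}{\itshape}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Near}{\mathsf{Near}}
\newcommand{\Far}{\mathsf{Far}}
\newcommand{\Circ}{\mathsf{Circ}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of the general Russo--Seymour--Welsh theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
K\"ohler-Schindler and Tassion proved that symmetry and positive association suffice to bound long crossing probabilities from below by a universal homeomorphism of short ones. We give a simpler proof of their theorem, with no induction over scales. It follows a single quantity, the median distance between a crossing and a marked point, and glues two crossings at the last scale where this median fails to decrease.
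\end{abstract}

\section*{Introduction}

Let $\P$ be the law of a random set of \emph{open} edges of the square lattice $\Z^2$. We make two assumptions:
\begin{itemize}
\item $\P$ is \emph{invariant}: the translations, rotations and reflections of the lattice preserve it;
\item $\P$ is \emph{positively associated}: any two increasing events $\mathcal E$ and $\mathcal F$ satisfy $\P[\mathcal E\cap\mathcal F]\ge\P[\mathcal E]\,\P[\mathcal F]$.
\end{itemize}
Let $\C(m,n)$ be the event that an open path inside $[-m,m]\times[-n,n]$ joins the left and right sides of this rectangle. The purpose of this paper is to reprove the main result of \cite{KT23}.

\begin{theorem}[K\"ohler-Schindler and Tassion]\label{thm:main}
To each $\rho\ge1$ corresponds an increasing homeomorphism $\psi_\rho$ of $[0,1]$ with the following property. If $\P$ is invariant and positively associated and $n\ge1$, then
\[
\P[\C(\rho n,n)]\ge\psi_\rho\big(\P[\C(n,\rho n)]\big).
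\]
\end{theorem}

Our proof gives $\psi_\rho(x)=\max\{(x/M)^M,\ 1-M(1-x)^{1/M}\}$, where $M$ is at most an absolute constant times $\rho$.

\subsection*{Comments}

\paragraph{1. No cascade.} The proof in \cite{KT23} builds a quasi-crossing out of six paths, and then carries a lower bound on its probability through arbitrarily many scales by induction. Both steps disappear here. They are replaced by one inequality involving three paths (Lemma~\ref{lem:key}), which is applied at most once.

\paragraph{2. No assumption on lower scales.} The hypothesis of Theorem~\ref{thm:main} concerns the scale $n$ only. In \cite{KT23}, this is handled by following primal and dual probabilities through all intermediate scales, with the help of a hierarchy of homeomorphisms. We need bounds at just two lower scales, and we read them off the large crossing itself. The square-root trick is never used, and the homeomorphism appears only in the last lines.

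\paragraph{3. Scope.} The argument is complete down to the lattice scale. Its only outside inputs are the three elementary planar facts stated in Section~\ref{sec:background}. We have not optimized the constants, and we do not treat the finite-volume extensions given in \cite{KT23}.

\subsection*{Previous works}

For Bernoulli percolation, the comparison between short and long crossings is due to Russo \cite{Rus78} and to Seymour and Welsh \cite{SW78}. Bollob\'as and Riordan \cite{BR06} obtained a weak form of it for Voronoi percolation, by studying the shape that crossings must have when long crossings are unlikely. Our Lemma~\ref{lem:shape} is a deterministic relative of that analysis.

Tassion \cite{Tas16} proved a comparison at all scales under a quasi-independence assumption. We borrow two ideas from his paper. The first is to attach a quantile to every scale, and to detect a good scale by comparing two consecutive quantiles. The second is to use a circuit at a good scale to join two paths of a larger scale. His quantile locates the endpoint of a crossing on the boundary of a square.

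K\"ohler-Schindler and Tassion \cite{KT23} removed the independence assumption. Theirs is the only proof of Theorem~\ref{thm:main} known to us, and our comparisons refer to its arXiv version. We owe them the guiding principle that crossings which are hard to glue must reach down to a smaller scale where gluing is possible. We also use their observation that restricting the allowed paths, in any way, still defines an increasing event. Our arms and hooks are variants of their arms and bridges, and our event $\G(u)$ is a bare version of their quasi-crossing. Lemma~\ref{lem:key} plays the role of their corridor and cascading lemmas.

The new ingredient is the choice of quantile: the median distance from a crossing to a point \emph{inside} its rectangle. A scale is good unless this median strictly decreases there. Consequently, the last good scale is automatically reached from above, and nothing has to be propagated.

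\subsection*{Organization of the paper}

Section~\ref{sec:background} contains the definitions and Section~\ref{sec:sketch} an outline. Section~\ref{sec:annuli} relates arms and hooks to events in an annulus. The core of the argument is in Section~\ref{sec:median}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Background and notation}\label{sec:background}

From now on, $\P$ is invariant and positively associated, and $p$ is the probability that a given edge is open. We write $|\cdot|$ for the supremum norm, which is used for all distances and diameters, and we set $\Lambda_r=[-r,r]^2$.

\paragraph{Symmetries.} For an integer $u\ge1$, let $\Sigma_u$ be the group generated by the translations by $u\Z^2$ and the eight lattice symmetries that fix the origin.

\paragraph{Curves and paths.} A \emph{curve} is a polygonal line in $\R^2$, and its subcurves may be run in either direction. A \emph{path} is a self-avoiding lattice path, regarded as a curve. Two paths that meet share a vertex. For any fixed family of paths, the event that one of them is open is increasing.

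\paragraph{Rectangle crossings.} For integers $k,\ell\ge1$, let $c(k,\ell)$ be the probability that an open path crosses $[0,k]\times[0,\ell]$ from left to right. It is non-increasing in $k$ and non-decreasing in $\ell$, and $\P[\C(m,n)]=c(2m,2n)$.

\paragraph{Arms and hooks.} Let $u\ge1$ be an integer (see Figure~\ref{fig}).
\begin{itemize}
\item A \emph{$u$-arm} is a path in $[-25u,51u]\times[-5u,45u]$ from the bottom segment $[0,u]\times\{-5u\}$ to the top side.
\item A \emph{$u$-hook} is a path in
\[
D_u:=[-45u,45u]\times[-25u,51u]
\]
from the bottom segment $I_u:=[-5u,5u]\times\{-25u\}$ to the left side.
\end{itemize}
Let $a(u)$ be the probability that some $u$-arm is open, and $h(u)$ the probability that some $u$-hook is open. The dimensions are chosen so that a $u$-arm lies in $D_u$ once its coordinates are exchanged, while a $5u$-arm starts on $I_u$ and never goes below it.

\begin{figure}[t]
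\centering
\begin{tikzpicture}[scale=0.052,font=\small]
  \draw (-25,-5) rectangle (51,45);
  \draw[thick,blue,rounded corners=2pt] (0.5,-5)--(8,-1)--(4,6)--(-10,10)--(-14,22)--(8,20)--(30,14)--(36,28)--(16,34)--(20,45);
  \fill (0,0) circle (0.8);
  \node[left] at (0,0) {$0$};
  \node[below] at (-25,-5) {$-25u$};
  \node[below] at (51,-5) {$51u$};
  \node[left] at (-25,-3) {$-5u$};
  \node[left] at (-25,45) {$45u$};
  \begin{scope}[shift={(135,0)}]
    \draw (-45,-25) rectangle (45,51);
    \filldraw[fill=gray!25] (-5,-5) rectangle (5,5);
    \fill (0,0) circle (0.8);
    \draw[line width=2pt] (-5,-25)--(5,-25);
    \draw[thick,blue,rounded corners=2pt] (5,2)--(14,9)--(22,-6)--(32,14)--(45,10);
    \draw[thick,blue,rounded corners=2pt] (-5,-2)--(-14,-10)--(-22,12)--(-34,4)--(-45,20);
    \draw[thick,red,rounded corners=2pt] (3,-25)--(-3,-17)--(12,-12)--(9,-2)--(10,18)--(-8,28)--(6,40)--(2,51);
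    \node at (34,20) {$\gamma_+$};
    \node at (-24,18) {$\gamma_-$};
    \node at (12,41) {$\beta$};
    \node[below] at (0,-25) {$I_u$};
    \node[below] at (-45,-25) {$-45u$};
    \node[below] at (45,-25) {$45u$};
    \node[right] at (45,-23) {$-25u$};
    \node[right] at (45,51) {$51u$};
  \end{scope}
\end{tikzpicture}
\caption{Left: a $u$-arm. Right: the rectangle $D_u$ and the three paths of Lemma~\ref{lem:key}. The path $\beta$ cannot enter the shaded box $\Lambda_{r(u)}$.}
\label{fig}
\end{figure}

\paragraph{Duality.} An edge of the dual lattice is declared open when the primal edge crossing it is closed. After a shift by $(1/2,1/2)$, the dual configuration again has an invariant and positively associated law. We write $c^\star$ for its crossing probabilities. We use three standard planar facts (see \cite{Gri99} for background).
\begin{itemize}
\item[(T1)] Two curves in a rectangle meet if their endpoints alternate along its boundary, coinciding endpoints being allowed.
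\item[(T2)] Let $0<r<s$ be integers. If every curve in $\Lambda_s$ from $\Lambda_r$ to $\partial\Lambda_s$ meets an open edge, then some open circuit in $\Lambda_s$ surrounds the interior of $\Lambda_r$.
\item[(T3)] A rectangle has either an open left-right crossing or a dual open top-bottom crossing, and never both. Thus $1-c(k,\ell)=c^\star(\ell+1,k-1)$ for $k\ge2$ and $\ell\ge1$.
\end{itemize}

\section{Sketch of proof}\label{sec:sketch}

Every long curve contains a copy of an arm, and a suitably placed hook blocks a curve of that kind. Hence short crossings produce arms, and hooks produce circuits.

Let $r(u)\le5u$ be the median distance from an open $u$-arm to the origin. Two $u$-arms, turned to the left and to the right, cross $D_u$ horizontally except for a gap of radius $r(u)$. If $r(u)\le r(5u)$, then a $5u$-arm has a good chance of missing this gap. It then runs into one of the two arms or into a vertical side of $D_u$, and a hook or its mirror image appears.

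Now start from a large scale $U$, and let $u$ be the last scale below it with $r(u)\le r(5u)$. From $5u$ onwards the median decreases, so $r(U)\le r(5u)\le25u$. The $U$-arms therefore reach scale $u$. This has two consequences. Their subpaths supply the arms needed to make hooks, and thus a circuit, at scale $u$. Moreover, that circuit closes the gap between two $U$-arms. The result is a crossing of $D_U$ in its long direction.

\section{From annuli to arms and hooks}\label{sec:annuli}

For integers $b,u\ge1$, say that a curve has \emph{shape $(b,u)$} if it runs in $[-bu,(2b+1)u]\times[0,2bu]$ from $[0,u]\times\{0\}$ to the top side. A path has shape $(25,u)$ exactly when it is a $u$-arm translated by $(0,5u)$.

\begin{lemma}\label{lem:shape}
Every curve $\gamma$ of diameter at least $(2b+1)u$ has a subcurve of the form $\tau(\pi)$, where $\tau\in\Sigma_u$ and $\pi$ has shape $(b,u)$. If $\gamma$ is a path, then $\pi$ can be taken to be a path.
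\end{lemma}

\begin{proof}
Measure lengths in units of $u$, and consider the strips $[k,k+2b]\times\R$ and $\R\times[k,k+2b]$ with $k\in\Z$. The curve $\gamma$ meets both sides of at least one of them. Let $\pi$ be a shortest subcurve that joins the two sides of such a strip. It stays in that strip and touches the sides only at its endpoints. In particular, it is a path if $\gamma$ is. After applying an element of $\Sigma_u$, we may assume that $\pi$ crosses $\R\times[0,2b]$ from bottom to top.

Let $k$ be the integer part of the smallest abscissa on $\pi$. Then $\pi$ lies in $[k,k+2b+1]\times[0,2b]$, since otherwise a strictly shorter subcurve would cross $[k+1,k+2b+1]\times\R$. Reflecting this rectangle in its vertical axis if necessary, we may assume that $\pi$ starts in the left half of the bottom side. Its starting point then belongs to $[j,j+1]\times\{0\}$ for an integer $j$ with $k\le j\le k+b$. Translating by $(-j,0)$ gives the required shape. Both the reflection and the translation belong to $\Sigma_u$.
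\end{proof}

Let $\Circ(u)$ be the event that some open circuit in $\Lambda_{125u}$ surrounds the interior of $\Lambda_{25u}$, and set $N:=8\cdot253^2$.

\begin{lemma}\label{lem:annulus}
For every integer $u\ge1$,
\begin{itemize}
\item[(i)] $\P[\text{an open path joins $\Lambda_{25u}$ to $\partial\Lambda_{125u}$}]\le N\,a(u)$;
\item[(ii)] $\P[\Circ(u)]\ge h(u)^N$.
\end{itemize}
\end{lemma}

\begin{proof}
A curve in $\Lambda_{125u}$ from $\Lambda_{25u}$ to $\partial\Lambda_{125u}$ has diameter at least $100u$, so Lemma~\ref{lem:shape} applies to it with $b=25$ and with $b=38$. The point $\tau(0)$ is within distance $u$ of the curve. Hence $\tau$ belongs to the set $T:=\{\tau\in\Sigma_u:\tau(0)\in\Lambda_{126u}\}$, which has $N$ elements. Taking $b=25$ and a union bound over $T$ proves (i).

For (ii), translate a $u$-hook by $(6u,25u)$. It now runs in the rectangle $[-39u,77u]\times[0,76u]$ from $[u,11u]\times\{0\}$ to the left side. A curve of shape $(38,u)$ runs in the same rectangle from $[0,u]\times\{0\}$ to the top side, so the two meet by (T1). By invariance and positive association, the following has probability at least $h(u)^N$: for each $\tau\in T$, the image under $\tau$ of some hook translated in this way is open. On this event, every curve in $\Lambda_{125u}$ from $\Lambda_{25u}$ to $\partial\Lambda_{125u}$ meets an open edge, and (T2) gives the circuit.
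\end{proof}

\section{The median distance}\label{sec:median}

\subsection{Definition}

For a path $\gamma$, the distance $d(\gamma):=\min_{z\in\gamma}|z|$ is an integer. Let $r(u)$ be the least integer $r\ge0$ such that
\[
\P[\text{some $u$-arm $\gamma$ with $d(\gamma)\le r$ is open}]\ge a(u)/2 .
\]
Every $u$-arm starts in $\Lambda_{5u}$, so $r(u)\le5u$. Consider the two increasing events
\begin{align*}
\Near(u)&:=\{\text{some $u$-arm $\gamma$ with $d(\gamma)\le r(u)$ is open}\},\\
\Far(u)&:=\{\text{some $u$-arm $\gamma$ with $d(\gamma)\ge r(u)$ is open}\}.
\end{align*}
By minimality of $r(u)$, an open $u$-arm with $d(\gamma)<r(u)$ exists with probability at most $a(u)/2$. Therefore
\begin{equation}\label{eq:median}
\P[\Near(u)]\ge a(u)/2\qquad\text{and}\qquad\P[\Far(u)]\ge a(u)/2 .
\end{equation}

Let $\G(u)$ be the event that $\Lambda_{r(u)}$ is joined both to the left side and to the right side of $D_u$ by open paths in $D_u$. The symmetries $(x,y)\mapsto(\pm y,x)$ preserve $\Lambda_{r(u)}$. They send a $u$-arm to a path in $D_u$ ending on the right side (sign $+$) or on the left side (sign $-$). Thus $\G(u)$ contains the intersection of two images of $\Near(u)$, and
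\begin{equation}\label{eq:gap}
\P[\G(u)]\ge a(u)^2/4 .
\end{equation}

\subsection{Comparison of two consecutive scales}

\begin{lemma}\label{lem:key}
If $r(u)\le r(5u)$, then $h(u)\ge a(u)^2\,a(5u)/16$.
\end{lemma}

\begin{proof}
Suppose that $\G(u)$ and $\Far(5u)$ occur. We claim that an open path in $D_u$ joins $I_u$ to the left or right side (see Figure~\ref{fig}).

Let $\gamma_-$ and $\gamma_+$ be the two paths given by $\G(u)$, starting at points $z_-,z_+\in\Lambda_{r(u)}$. The $5u$-arm given by $\Far(5u)$ starts on $I_u$, never goes below $I_u$, and ends above $D_u$. Let $\beta$ be this arm stopped at its first visit to the left, right or top side of $D_u$. If it stops on the left or right side, the claim holds.

Otherwise, $\beta$ crosses $D_u$ from bottom to top. By (T1), it meets the left-right crossing formed by $\gamma_-$, the straight segments $[z_-,0]$ and $[0,z_+]$, and $\gamma_+$. Every point $z$ of the two segments other than $z_-$ and $z_+$ satisfies
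\[
|z|<r(u)\le r(5u)\le d(\beta).
\]
So $\beta$ meets $\gamma_-$ or $\gamma_+$, which proves the claim.

Both $D_u$ and $I_u$ are symmetric about the vertical axis. The claim, positive association, \eqref{eq:median} and \eqref{eq:gap} therefore give
\[
2h(u)\ge\P[\G(u)\cap\Far(5u)]\ge\frac{a(u)^2}{4}\cdot\frac{a(5u)}{2}.\qedhere
\]
\end{proof}

\subsection{Closing the gap}

\begin{lemma}\label{lem:long}
Let $U\ge5$ be a power of $5$, and set $\eps:=a(U)/(2N)$. Then $c(90U,76U)\ge\eps^{80N+2}$.
\end{lemma}

\begin{proof}
Let $u$ be the largest of the powers $1,5,\dots,U/5$ for which $r(u)\le r(5u)$, and let $u=1$ if there is none. In either case $r$ decreases along $5u,25u,\dots,U$, so that
\begin{equation}\label{eq:reach}
r(U)\le r(5u)\le25u .
\end{equation}

First, we show that $a(w)\ge\eps$ for $w\in\{u,5u\}$. This is clear if $w=U$, so assume $w\le U/5$. On $\Near(U)$, an open path meets $\Lambda_{25w}$, by \eqref{eq:reach}, and reaches height $45U>125w$. Lemma~\ref{lem:annulus}(i) gives $a(U)/2\le N a(w)$, as required.

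Second, we show that $h(u)\ge\eps^{80}$. Note that $\eps\le1/16$. If $r(u)\le r(5u)$, Lemma~\ref{lem:key} gives $h(u)\ge\eps^3/16\ge\eps^4$. Otherwise $u=1$. A $1$-arm begins with one of the seven edges incident to $(0,-5)$ or $(1,-5)$, so $p\ge a(1)/7\ge\eps^2$. The segment $[-45,-5]\times\{-25\}$ is a $1$-hook, so $h(1)\ge p^{40}\ge\eps^{80}$.

Finally, suppose that $\G(U)$ and $\Circ(u)$ occur. The circuit lies in $\Lambda_{125u}\subset\Lambda_{25U}\subset D_U$. The two paths of $\G(U)$ start in $\Lambda_{25u}$, by \eqref{eq:reach}, and end outside $\Lambda_{125u}$. Both therefore meet the circuit, and $D_U$ is crossed from left to right. By \eqref{eq:gap} and Lemma~\ref{lem:annulus}(ii),
\[
c(90U,76U)\ge\frac{a(U)^2}{4}\,h(u)^N\ge\eps^{80N+2}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Changing the aspect ratio}

Fix an integer $\lambda\ge1$, and set $M:=26\lambda N^2$ and $\varphi(s):=(s/M)^M$. We check that, for every integer $n\ge1$,
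\begin{equation}\label{eq:poly}
c(\lambda n,n)\ge\varphi\big(c(n,\lambda n)\big).
\end{equation}
Write $s=c(n,\lambda n)$. A crossing of $[0,n]\times[0,\lambda n]$ uses one of the $\lambda n+1$ horizontal edges leaving the left side. If $n<625$, this gives $s\le625\lambda p$, and $c(\lambda n,n)\ge p^{\lambda n}\ge\varphi(s)$.

If $n\ge625$, let $U\ge5$ be the power of $5$ with $125U\le n<625U$. The left side of $[0,n]\times[0,\lambda n]$ is covered by $13\lambda$ lattice translates of $\Lambda_{25U}$ centred on the vertical axis. A crossing starts in one of them and reaches distance $125U$ from its centre. Lemma~\ref{lem:annulus}(i) yields $s\le13\lambda N a(U)$, that is, $a(U)/(2N)\ge s/M$.

We now apply the usual gluing to the rectangles $[14Uk,14Uk+90U]\times[0,76U]$ with $0\le k<45\lambda$. Their union has length at least $\lambda n$ and height at most $n$. Consecutive rectangles overlap in a square, which is crossed vertically with probability $c(76U,76U)\ge c(90U,76U)$. If all the rectangles are crossed horizontally and all the squares vertically, then the union is crossed horizontally. By positive association and Lemma~\ref{lem:long},
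\[
c(\lambda n,n)\ge c(90U,76U)^{90\lambda}\ge(s/M)^{90\lambda(80N+2)}\ge\varphi(s),
\]
since $90\lambda(80N+2)\le M$. This proves \eqref{eq:poly}.

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $n$ and $\rho$ are integers. Indeed, however non-integer sides are rounded, replacing $(n,\rho)$ by $(\lfloor n\rfloor,\lceil2\rho\rceil)$ makes the long crossing harder and the short crossing easier. Take $\lambda=3\rho$, and set
\[
x:=\P[\C(n,\rho n)]=c(2n,2\rho n),\qquad y:=\P[\C(\rho n,n)]=c(2\rho n,2n).
\]
Monotonicity and \eqref{eq:poly} give
\[
y\ge c(\lambda n,n)\ge\varphi\big(c(n,\lambda n)\big)\ge\varphi(x).
\]
By (T3), we have $1-x=c^\star(2\rho n+1,2n-1)$ and $1-y=c^\star(2n+1,2\rho n-1)$. The bound \eqref{eq:poly} also holds for the dual measure, so
\[
1-x\ge c^\star(\lambda n,n)\ge\varphi\big(c^\star(n,\lambda n)\big)\ge\varphi(1-y).
\]
Together, the two inequalities say that
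\[
y\ge\psi_\rho(x):=\max\big\{(x/M)^M,\ 1-M(1-x)^{1/M}\big\}.
\]
The function $\psi_\rho$ depends only on $\rho$. It is continuous and strictly increasing on $[0,1]$, with $\psi_\rho(0)=0$ and $\psi_\rho(1)=1$, and is therefore a homeomorphism of $[0,1]$. \qed

\end{document}
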